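# Exponentially long lifetime of interleaved domains of a two-species Bose-Einstein condensate in an optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that interleaved domains of two immiscible bosonic species in a one-dimensional optical lattice are metastable under the exact quantum dynamics. An energetically stable mean-field pattern gives rise to quantum states, at zero and at low temperature, that retain the pattern for a time exponentially long in the number of atoms per site. The bound is independent of the number of sites. In a deep lattice it applies to every arrangement of the two species. At any other depth, apart from a discrete set, it applies to every pattern of sufficiently long domains.

## 1. Introduction

Two atomic Bose-Einstein condensates (BECs) separate in space when their mutual repulsion exceeds the repulsion within each species [1, 2]. The separation is often incomplete and leaves several alternating domains [2, 3]. Shrestha and Ruostekoski [4] simulated this process in an optical lattice within the truncated Wigner approximation (TWA). They found interleaved domains whose number depends on quantum fluctuations, and they identified these as metastable from finite-time trajectories on up to 128 sites. Since each TWA trajectory is classical, such simulations do not determine how long a pattern resists quantum tunnelling. Nor does energy conservation protect the pattern in a long lattice, where the total energy of the fluctuations exceeds any local barrier.

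In this paper we establish the metastability analytically for the two-species Bose-Hubbard model, with no approximation of the dynamics. For $n$ atoms per site, on-site interaction $U$, hopping amplitude $J$ and temperature $T$, we show that the lifetime of a stable pattern is at least

$$
\frac{\hbar}{Un}\exp\left[c\,n\min\left\{\ln\left(2+\frac{Un}{J}\right),\frac{Un}{k_BT}\right\}\right],
$$

where $c>0$ does not depend on the number of sites. The two terms have the forms associated with tunnelling and with thermal activation. We also find which patterns are covered. Below an explicit value of $J/Un$ all of them are, including those with single-site domains. For all other values outside a discrete set, it is enough that the domains exceed a fixed length. The domain lengths are otherwise arbitrary, so the lattice can store a whole probability distribution of the domain number.

Metastable "quantum emulsions" in lattice mixtures were found in Monte Carlo calculations by Roscilde and Cirac [5] and studied further in Ref. [6]. There metastability refers to the trapping of a minimization algorithm. Classical domain walls were analyzed on a lattice in Ref. [7] and in the continuum in Ref. [8], and multistability at weak coupling is well known for classical lattices [9]. A rigorous theory of quantum metastability was given by Yin, Surace and Lucas [10] for short-range entangled pure states with a local energy gap and a finite on-site dimension. Yin and Lucas [11] treated gapless false vacua that obey a quantum Peierls condition. Here the occupations are unbounded, the domains carry phonons, the states may be thermal, and the required stability is derived from the microscopic parameters. To our knowledge no lifetime bound for these mixtures has been proved before.

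Our initial states are restricted equilibrium states in the sense of Penrose and Lebowitz [12]. The main step is an estimate, uniform in the lattice size, of the probability that one site reaches the boundary of the restriction. It combines coherent-state symbols [13] with exponential weights of the Agmon type [14]. We convert it into a lifetime with a Lieb-Robinson bound [15], using the truncation and particle-transport ideas developed for lattice bosons [16, 17]. The treatment of domain walls uses the ordering argument of Aubry-Mather theory [18]. The longer derivations are given in the appendices.

## 2. Theoretical Model

### 2.1. Quantum Hamiltonian and classical mean-field equation

We consider a ring of $L\ge3$ sites. A mode is labelled by $i=(x,\sigma)$, where $x$ is the site and $\sigma=1,2$ the species. We write $i\pm=(x\pm1,\sigma)$ for the neighbouring modes and $\bar\imath$ for the other species at the same site. For the symmetric mixture of Ref. [4] the Hamiltonian is

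$$
H=-J\sum_i\big(a_i^\dagger a_{i+}+{\rm H.c.}\big)+\frac U2\sum_i\hat n_i(\hat n_i-1)+\gamma U\sum_x\hat n_{x1}\hat n_{x2},
\tag{1}
$$

with $J,U>0$. We work in the immiscible regime $\gamma>1$.

Let $n$ be the number of atoms per site inside a long domain, and choose units with $\hbar=k_B=Un=1$. Adding a constant and a chemical potential term does not affect the evolution of the occupation statistics. We may therefore use

$$
H=n\sum_xW\Big(\sqrt{\hat n_{x1}/n},\sqrt{\hat n_{x2}/n}\Big)+J\sum_i(a_{i+}-a_i)^\dagger(a_{i+}-a_i),
\tag{2}
$$

where $W(u_1,u_2)=\frac12(u_1^2+u_2^2-1)^2+(\gamma-1)u_1^2u_2^2$. Substituting $a_i\to\sqrt n\,z_i$ gives the classical energy $n\mathcal E$, with

$$
\mathcal E(z)=\sum_xW(|z_{x1}|,|z_{x2}|)+J\sum_i|z_{i+}-z_i|^2 .
\tag{3}
$$

For real amplitudes $u$ we define

$$
F_i(u)=\frac12\frac{\partial\mathcal E}{\partial u_i}=(u_i^2+\gamma u_{\bar\imath}^2-1)u_i+J(2u_i-u_{i+}-u_{i-}).
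\tag{4}
$$

Stationary mean-field states solve $F=0$. For $u\ge0$ the function $F_i$ is nonincreasing in $u_{i\pm}$ and nondecreasing in $u_{\bar\imath}$. We use this monotonicity repeatedly.

### 2.2. Classical stability analysis

We describe a pattern by a range of allowed amplitudes for each mode. For $\kappa>0$, a box $\prod_i[l_i,h_i]\subset[0,2]^{2L}$ is called a *$\kappa$-cell* if $h_i-l_i\ge\kappa$ for all $i$, and if every $u$ in the box satisfies

$$
F_i(u)\ge\kappa\ \text{ when } u_i=h_i,\qquad F_i(u)\le-\kappa\ \text{ when } u_i=l_i>0 .
\tag{5}
$$

We call the values $h_i$ and the nonzero $l_i$ the *faces* of the cell. On a face the energy decreases towards the interior. Minimizing $\mathcal E$ over the box, and using $\mathcal E(z)\ge\mathcal E(|z|)$, shows that every cell contains a local minimum of the energy.

Conversely, every nondegenerate local minimum $u\ge0$ lies in a cell. To see this, let $\mathfrak M(u)$ be the matrix $\partial F/\partial u$ after a sign change of the species-2 coordinates. Its nonzero elements are

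$$
\mathfrak M_{ii}=3u_i^2+\gamma u_{\bar\imath}^2-1+2J,\qquad \mathfrak M_{i\bar\imath}=-2\gamma u_iu_{\bar\imath},\qquad \mathfrak M_{i,i\pm}=-J .
\tag{6}
$$

Suppose that its spectrum lies in $[g,K]$ with $g>0$. The matrix $1-\mathfrak M/K$ has nonnegative elements. Each row of its $k$th power has at most $4k+2$ nonzero elements and Euclidean norm at most $(1-g/K)^k$. Hence $\mathfrak M^{-1}$ has nonnegative elements, and

$$
\varphi=\frac1K\sum_{k\ge0}\Big(1-\frac{\mathfrak M}K\Big)^k\mathbf 1
\quad\text{satisfies}\quad \mathfrak M\varphi=\mathbf 1,\qquad \frac1K\le\varphi_i\le C(g,K),
\tag{7}
$$

where $\mathbf 1$ has all components equal to one.

Evaluating $F_i=0$ at the largest amplitude gives $u\le1$. We set $h=u+\epsilon\varphi$ and $l=\max(u-\epsilon\varphi,0)$. On the face $h_i$, the smallest value of $F_i$ occurs when the neighbours equal $h_{i\pm}$ and the other species equals $l_{\bar\imath}$. Replacing $l_{\bar\imath}$ by $u_{\bar\imath}-\epsilon\varphi_{\bar\imath}$ changes $F_i$ by $O(\epsilon^2)$, because the two differ only when both are $O(\epsilon)$. A Taylor expansion then gives

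$$
F_i\ge F_i(u)+\epsilon(\mathfrak M\varphi)_i-O(\epsilon^2)=\epsilon-O(\epsilon^2).
\tag{8}
$$

On a lower face the opposite extreme values give $F_i\le-\epsilon+O(\epsilon^2)$. For small $\epsilon$ the box is therefore a $\kappa$-cell, with $\kappa$ independent of $L$ and of the pattern at given $g$, $\gamma$ and $J$.

### 2.3. Restricted thermal states

Given a cell, let $I_i$ be the set of integers in $[nl_i^2,nh_i^2]$. Let $P_i$ project onto $\hat n_i\in I_i$, and put $P=\prod_iP_i$. On the range of $P$ we define

$$
H_P=PHP,\qquad \omega=\frac{e^{-H_P/T}}{{\rm tr}\,e^{-H_P/T}} .
\tag{9}
$$

At $T=0$, $\omega$ is any state supported on the ground space of $H_P$. It may then be chosen pure, with definite atom numbers of both species.

The restriction is used only to prepare the state. The subsequent evolution is generated by the unrestricted Hamiltonian, and the probability of finding mode $i$ outside its range is

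$$
p_i(t)={\rm tr}\big[e^{-iHt}\omega\,e^{iHt}(1-P_i)\big].
\tag{10}
$$

## 3. Analytic results

### 3.1. Lifetime of the domains

Our main result, proved in Appendix A, is the following.

**Result 1.** *Fix $\gamma>1$, $\kappa>0$ and $J_0>0$. There are constants $c,C>0$, depending only on these three numbers, with the following property. Let $0<J\le J_0$, $n\ge C$ and $0\le T\le n/(C\ln n)$, and put*

$$
S=n\min\{\ln(2+1/J),\,1/T\}.
\tag{11}
$$

*Then for every $L$, every $\kappa$-cell and every mode $i$,*

$$
p_i(t)\le e^{-cS}\qquad\text{for }\ 0\le t\le e^{cS}.
\tag{12}
$$

By Sec. 2.2 this applies to every nondegenerate local minimum of the mean-field energy. There is no condition relating $L$ to $n$, so the thermodynamic limit may be taken first. No excitation gap is assumed.

By linearity, any initial state $\rho\le e^{cS/2}\omega$ obeys Eq. (12) with $e^{-cS/2}$ on the right-hand side. This includes nonstationary states. For instance, a state supported on eigenstates of $H_P$ within an energy $E$ of the lowest one satisfies $\rho\le e^{E}(4n+1)^{2L}\omega$ at $T=1$. It is thus covered whenever $E+2L\ln(4n+1)\le cS/2$.

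### 3.2. Deep lattice

In a deep lattice the cells can be written down explicitly.

**Result 2.** *Suppose that*

$$
27(\gamma+1)J_0^2<(\gamma-1)^2(1-2J_0)^3 .
\tag{13}
$$

*There is a $\kappa>0$ such that, for all $J\le J_0$ and all $L$, each of the $2^L$ assignments of a species to every site has a $\kappa$-cell. In this cell the assigned species outnumbers the other by more than five to one at every site.*

To prove this, put $\mu=1-2J_0$ and $v^2=\mu/[3(\gamma+1)]$. At each site we give the assigned species the range $[\alpha,h]$ and the other species the range $[0,v]$. Here $h$ is slightly larger than $1$, and $\alpha^2$ is slightly smaller than $\mu-\gamma v^2=(2\gamma+3)v^2$, so that $\alpha^2>5v^2$. All neighbouring amplitudes lie in $[0,h]$, whatever the pattern. On the three faces we therefore have

$$
\begin{aligned}
u_i=h:&\quad F_i\ge(h^2-1)h,\\
u_i=\alpha:&\quad F_i\le(\alpha^2+\gamma v^2-\mu)\alpha,\\
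u_i=v:&\quad F_i\ge(v^2+\gamma\alpha^2-1)v-2J_0(h-v).
\end{aligned}
\tag{14}
$$

The first bound is positive and the second is negative. As $h\to1$ and $\alpha^2\to\mu-\gamma v^2$, the third tends to $\frac23(\gamma-1)\mu v-2J_0$, which is positive exactly when Eq. (13) holds. This establishes Eq. (5).

The same $\kappa$ serves for all $J\le J_0$. At $T=0$ the lifetime of every pattern is consequently at least $(Un/J)^{cn}$ in units of $\hbar/Un$.

### 3.3. Arbitrary lattice depth

In a shallow lattice the walls are wide and their pinning is not a perturbative effect. In Appendix B we show that it nevertheless persists.

**Result 3.** *For each $\gamma>1$ there is a set $\mathcal J\subset(0,\infty)$, with finitely many points in any bounded interval, such that the following holds for $J\notin\mathcal J$. There are $\ell_0$ and $\kappa>0$ for which every division of the ring into alternating domains of at least $\ell_0$ sites has a $\kappa$-cell. In this cell the assigned species is in the majority at every site, except possibly at one site adjacent to each wall.*

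Result 1 thus yields a number of long-lived patterns that grows exponentially with $L$, at every lattice depth outside $\mathcal J$.

### 3.4. Number of domains

Let $D$ be the number of bonds across which the majority species changes, with ties counted as species 1. In the cells of Results 2 and 3, $D$ equals the prescribed number of walls $D_0$ for every allowed configuration. Each site that leaves its range alters $D$ by at most two. For $t\le e^{cS}$ we obtain

$$
\frac{\langle|D-D_0|\rangle_t}{L}\le4e^{-cS},\qquad {\rm Prob}_t(D\ne D_0)\le2Le^{-cS}.
\tag{15}
$$

The first inequality bounds the coarsening in a lattice of any length. The second shows that any statistical mixture of these patterns keeps its entire distribution of the domain number, up to an error $2Le^{-cS}$ in total variation.

### 3.5. Validity of the parameter regimes

Equation (13) holds for $J/Un\le0.051$ at $\gamma=1.5$, and for $J/Un\le0.084$ at $\gamma=2$. In the notation of Ref. [4], $Un=2\chi_{11}/L$. The formulas given there for $L=64$ yield $J/Un\simeq0.014$ at a lattice height of 30 recoil energies and $0.003$ at 40. These lattices lie well inside the range of Result 2. We have not evaluated $c$, $C$ or $\ell_0$, so we do not claim a numerical lifetime at a particular filling.

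## 4. Concluding remarks

We have shown that interleaved domains in a lattice mixture are metastable in the full quantum theory, with a lifetime at least exponential in the filling and uniform in the system size. Apart from degenerate cases, the only requirement is that the pattern is a local minimum of the mean-field energy.

The results concern the persistence of a pattern once it has cooled to a state of the type (9). We have not shown that the sudden interaction quench of Ref. [4], which deposits considerable energy, leads to such a state. We have also not proved an upper bound on the lifetime, or decided whether the exceptional set $\mathcal J$ is empty. The dependence of $\ell_0$ on the lattice depth would be of particular interest, since it could be compared with the domain length selected by the modulational instability.

## Appendix A: Analytic estimates of atom number fluctuations and escape probability

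Here we prove Result 1. All constants depend only on $\gamma$, $\kappa$ and $J_0$, and $C$ may change from line to line. By enlarging the constant in Result 1 we may assume that $n$ and $S/\ln n$ are as large as needed. On the range of $P$, the state $\omega$ minimizes the free energy

$$
\mathcal F(\rho)={\rm tr}\,\rho H_P+T\,{\rm tr}\,\rho\ln\rho .
$$

In Secs. A.1 and A.2 we fix a mode $i=(x,\sigma)$ and one of its faces $f$.

### A.1. Free energy of a state near a face

For amplitudes in $[0,2]$ we have $|\partial F_i/\partial u_i|\le K_0=13+4\gamma+2J_0$. Define

$$
d=\frac{\kappa}{4K_0},\qquad \delta=\frac{d^2}2,\qquad c_1=\frac{\kappa d}2,\qquad r=\Big\lceil\frac{4\pi^2J_0}{c_1}\Big\rceil .
$$

Let $Q$ project onto $|\hat n_i-nf^2|\le\delta n$. We show that every state $\rho$ on the range of $P$ satisfies

$$
c_1n\,{\rm tr}\,\rho Q\le\mathcal F(\rho)-\mathcal F(\omega)+C\,(n^{2/3}+T\ln n).
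\tag{A.1}
$$

**Classical correction.** Let $\Lambda$ consist of the $2r+1$ sites centred at $x$, or of the whole ring if $L\le2r+1$. Take complex amplitudes $z$ on $\Lambda$ whose moduli lie in the cell. If $|z_i|$ is farther than $d$ from $f$, put $z'=z$. Otherwise construct $z'$ in three steps.

1. Set all phases to zero. This does not increase the energy within $\Lambda$.
2. Move $|z_i|$ inwards by $d$. Within $2d$ of the face, $F_i$ keeps its sign and $|F_i|\ge\kappa/2$. The energy therefore falls by at least $\kappa d=2c_1$.
3. If $\Lambda$ is not the whole ring, restore the original phases at its two end sites and interpolate linearly between them, for each species. Each of the $4r$ links is twisted by at most $\pi/2r$. The cost is at most $4r\cdot4J(\pi/2r)^2\le c_1$.

In the second case the energy within $\Lambda$ is lowered by at least $c_1$. In both cases the moduli stay in the cell, and the amplitudes at the end sites are unchanged.

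**Quantum implementation.** Let $m=\lceil n^{1/3}\rceil$. For each mode $j$ in $\Lambda$ and each integer $k$ such that $I_j\cap[k,k+m)$ is nonempty, define

$$
|k,\theta\rangle=m^{-1/2}\sum_{\eta\in I_j\cap[k,k+m)}e^{i\eta\theta}|\eta\rangle .
$$

Each $\eta\in I_j$ belongs to $m$ of these windows, so $\sum_k\int\frac{d\theta}{2\pi}|k,\theta\rangle\langle k,\theta|=P_j$. The vectors thus define a measurement. We record its outcome as $z_j=u_ke^{i\theta}$, where $nu_k^2$ is a fixed element of $I_j\cap[k,k+m)$. Each pair $\eta,\eta+1\in I_j$ shares $m-1$ windows, so in operator norm

$$
\sum_k\int\frac{d\theta}{2\pi}\,z_j\,|k,\theta\rangle\langle k,\theta|=\frac{P_ja_jP_j}{\sqrt n}+O\Big(\frac1m+\sqrt{\frac mn}\Big).
\tag{A.2}
$$

The error is $O(n^{-1/3})$. Likewise $|z_j|^2$ and $|z_j|^4$ represent $\hat n_j/n$ and $(\hat n_j/n)^2$ with errors $O(m/n)$.

Conversely, given an allowed amplitude $z_j'$, choose a window lying entirely in $I_j$ with $\big|k-n|z_j'|^2\big|\le m+1$, and take $\theta=\arg z'_j$. The unit vector $|k,\theta\rangle$ has expectation values of $a_j/\sqrt n$, $\hat n_j/n$ and $(\hat n_j/n)^2$ equal to $z_j'$, $|z_j'|^2$ and $|z_j'|^4$, up to $O(n^{-1/3})$.

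We now measure all modes in $\Lambda$, obtain $z$, and prepare the product of these unit vectors for $z'$. Call the resulting averaged state $\rho'$.

Every term of $H_P/n$ is a product of bounded operators on at most two modes. Up to $O(n^{-1/3})$, the operators in $\Lambda$ may therefore be replaced by functions of $z$ before the operation and of $z'$ after it. The terms outside $\Lambda$ are unaffected. The bonds leaving $\Lambda$ contribute equally before and after, since $z'=z$ at the end sites.

If $|\eta-nf^2|\le\delta n$ and $m\le\delta n$, every window containing $\eta$ has $|u_k^2-f^2|\le d^2$, and hence $|u_k-f|\le d$. The correction is thus applied with probability at least ${\rm tr}\,\rho Q$, and

$$
{\rm tr}\,\rho'H_P\le{\rm tr}\,\rho H_P-c_1n\,{\rm tr}\,\rho Q+Cn^{2/3}.
$$

The states $\rho$ and $\rho'$ have the same reduced state outside $\Lambda$. By subadditivity and the Araki-Lieb inequality [19], the entropy of each differs from that of the reduced state by at most the logarithm of the dimension of the modes in $\Lambda$. This logarithm is at most $C\ln n$. Equation (A.1) now follows from $\mathcal F(\rho')\ge\mathcal F(\omega)$.

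### A.2. Probability of reaching a face

We apply Eq. (A.1) to a state in which the occupations near the face are exponentially enhanced. For $\lambda>0$ put

$$
G=\max\{\delta n-|\hat n_i-nf^2|,0\},\qquad A=e^{\lambda G},\qquad Z={\rm tr}\,\omega A^2\ge1,
$$

and let $\rho=A\omega A/Z$.

The state $\tilde\rho=\omega^{1/2}A^2\omega^{1/2}/Z$ has the same eigenvalues as $\rho$. Since $\omega$ commutes with $H_P$,

$$
\mathcal F(\rho)=\mathcal F(\tilde\rho)+\frac1{2Z}\,{\rm tr}\big(\omega\,[A,[H_P,A]]\big).
\tag{A.3}
$$

We have $\tilde\rho\le e^{2\lambda\delta n}\omega$. For $T>0$, operator monotonicity of the logarithm gives

$$
\mathcal F(\tilde\rho)-\mathcal F(\omega)=T\,{\rm tr}\,\tilde\rho(\ln\tilde\rho-\ln\omega)\le2T\lambda\delta n .
$$

At $T=0$ the difference vanishes, because $\tilde\rho$ is supported on the ground space.

In the occupation basis $[A,[H_P,A]]=AYA$, where

$$
Y_{\eta\eta'}=-4\,(H_P)_{\eta\eta'}\sinh^2\frac{\lambda(G_\eta-G_{\eta'})}2 .
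$$

Only the four hopping terms involving mode $i$ contribute. Each is a weighted shift of norm at most $4Jn$ and changes $G$ by at most one. Thus $\|Y\|\le64Jn\sinh^2(\lambda/2)$, and Eq. (A.1) gives

$$
c_1\,{\rm tr}\,\rho Q\le32J\sinh^2\frac\lambda2+2T\lambda\delta+C\Big(n^{-1/3}+\frac{T\ln n}n\Big).
\tag{A.4}
$$

Choose $\lambda=c_2S/n$ with $0<c_2\le1$. Then $T\lambda\le c_2$, and convexity of $\sinh$ gives $J\sinh^2(\lambda/2)\le c_2^2(2J_0+1)/4$. We fix $c_2$ so that the first two terms of Eq. (A.4) sum to at most $c_1/4$. The last term is at most $c_1/4$ by our assumptions on $n$ and $T$. Hence ${\rm tr}\,\rho Q\le1/2$.

Since $A=1$ outside the range of $Q$, we have $1/2\le{\rm tr}\,\rho(1-Q)\le1/Z$, so $Z\le2$. At the element of $I_i$ closest to $nf^2$ we have $G\ge\delta n-1\ge\delta n/2$. Markov's inequality then yields

$$
{\rm Prob}_\omega\big(\hat n_i\text{ takes the allowed value closest to }nf^2\big)\le2e^{-2bS},
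\tag{A.5}
$$

where $b=c_2\delta/2<1$. This holds for every face of every mode and for every $L$.

### A.3. Time evolution

Fix a time $t$ and a mode $i$ at site $x$. Put $O=1-P_i$ and

$$
\ell=1+4Jt,\qquad M=\lceil72n\ell+6S\rceil,\qquad R=\lceil120JMt+2S\rceil .
$$

We introduce two modifications of a hopping term $\tau=-Ja_j^\dagger a_{j'}$. The *confined* term is $\tau^P=P_jP_{j'}\tau P_jP_{j'}$. The *capped* term $\tau^M$ is defined in the same way with the projectors onto occupations at most $M$, so that $\|\tau^M\|\le JM$.

A bond is *inner* if both of its sites are within distance $R$ of $x$. There are at most $2R+1$ inner bonds. We compare four Hamiltonians with the same on-site terms:

| | inner bonds | other bonds |
|---|---|---|
| $H$ | unmodified | unmodified |
| $H_1$ | capped | unmodified |
| $H_2$ | capped | confined |
| $H_3$ | confined | confined |

All four conserve the atom number, and $\omega$ contains a bounded number of atoms, so the evolved states lie in a finite-dimensional space. For each Hamiltonian $H'$ let $q(H')=\|Oe^{-iH't}\omega^{1/2}\|_2$, with $\|\cdot\|_2$ the Hilbert-Schmidt norm. Then $p_i(t)=q(H)^2$.

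**From $H_3$ to $H_2$.** The operator $H_3$ commutes with every $P_j$ and equals $H_P$ on the range of $P$. It therefore commutes with $\omega$, and $q(H_3)=0$. Duhamel's formula gives

$$
q(H_2)\le t\,\|(H_2-H_3)\omega^{1/2}\|_2 .
$$

On an allowed configuration $\tau^M=\tau$. The difference $\tau-\tau^P$ vanishes unless the hop would take one of its two modes across a face, and its amplitude is at most $J(4n+1)$. By Eq. (A.5),

$$
q(H_2)\le CtRn\,e^{-bS}.
\tag{A.6}
$$

**From $H_2$ to $H_1$.** If $L\le2R+1$ these Hamiltonians coincide. Otherwise we use the Lieb-Robinson iteration. For $1\le k\le R$ let $B_k$ be the sum of the capped terms joining the sites at distances $k-1$ and $k$ from $x$. Then $\|B_k\|\le8JM$.

Let $H'$ be $H_1-B_R$ or $H_2-B_R$. For $k<R$, let $\Gamma_k(t')$ be the supremum of $\|[e^{-iH't'}Xe^{iH't'},O]\|$ over operators $X$ of norm one that act at distance at least $k$ from $x$. Clearly $\Gamma_0\le2$. For $k\ge1$, the evolution of $X$ under $H'-B_k$ remains at distance at least $k$ and commutes with $O$. Treating $B_k$ in the interaction picture gives

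$$
\Gamma_k(t')\le16JM\int_0^{t'}\Gamma_{k-1}(t'')\,dt'',\qquad\text{so that}\qquad \Gamma_k(t')\le\frac{2(16JMt')^k}{k!}.
$$

Restoring $B_R$ changes the Heisenberg operator $O(t)$ in norm by at most

$$
8JM\int_0^t\Gamma_{R-1}(t')\,dt'\le\frac{(16JMt)^R}{R!}\le e^{-R}.
$$

Without $B_R$, the two Hamiltonians evolve $O$ identically. Hence

$$
q(H_1)^2\le q(H_2)^2+2e^{-2S}.
\tag{A.7}
$$

**From $H_1$ to $H$.** We need to bound large occupations under the exact dynamics. Fix a site $y$, and for $0\le t'\le t$ put

$$
\xi_{x'}(t')=e^{-[4Jt'+{\rm dist}(x',y)]/\ell},\qquad \hat N_\xi=\sum_{x',\sigma}\xi_{x'}\hat n_{x'\sigma}.
$$

Conjugating a hopping term by $e^{\hat N_\xi/2}$ multiplies it by $e^{\pm\Delta\xi/2}$, where $\Delta\xi$ is the difference of the weights across its bond. We also have $\pm i(a_j^\dagger a_{j'}-a_{j'}^\dagger a_j)\le\hat n_j+\hat n_{j'}$. Therefore

$$
e^{-\hat N_\xi/2}\,i[H,e^{\hat N_\xi}]\,e^{-\hat N_\xi/2}\le\sum_j2J\Big|\sinh\frac{\Delta\xi}2\Big|(\hat n_j+\hat n_{j+})\le\frac{4J}\ell\hat N_\xi .
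$$

The last step uses $|\Delta\xi|\le1$ and $|\Delta\xi|\le(e-1)\xi_{\min}/\ell$, where $\xi_{\min}$ is the smaller weight on the bond. Together these give $2|\sinh(\Delta\xi/2)|\le2\xi_{\min}/\ell$.

Since $\partial_{t'}\hat N_\xi=-(4J/\ell)\hat N_\xi$, the expectation value of $e^{\hat N_\xi}$ does not increase. Initially each site holds at most $8n$ atoms, so this value is at most $e^{24n\ell}$. On the sites $y$ and $y+1$ we have $\xi\ge1/e>1/3$. The number $\hat N$ of atoms on these two sites thus obeys, for all $t'\le t$,

$$
\big\langle(\hat N+1)^2\,1_{\hat N\ge M}\big\rangle_{t'}\le Ce^{24n\ell-M/3}\le Ce^{-2S}.
$$

For a hop on this bond, $(\tau-\tau^M)^\dagger(\tau-\tau^M)\le J^2(\hat N+1)^21_{\hat N\ge M}$. We sum over the inner bonds and apply Duhamel's formula along the exact evolution, which gives

$$
q(H)\le q(H_1)+CtR\,e^{-S}.
\tag{A.8}
$$

Finally $R\le C(n+S)(1+t)^2$, so Eqs. (A.6)–(A.8) imply

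$$
\sqrt{p_i(t)}\le Cn(n+S)(1+t)^3e^{-bS}.
$$

When $S/\ln n$ is large enough, $8Cn(n+S)\le e^{bS/4}$. Equation (12) follows with $c=b/8$.

## Appendix B: Pinning of a domain wall

Here we prove Result 3. We first consider a single wall on the infinite lattice. Let $w^0_x=(0,1)$ for $x<0$ and $w^0_x=(1,0)$ for $x\ge0$. We minimize $\mathcal E$ over real profiles in $w^0+\ell^2$ and denote the infimum by $e(J)$. The function $e(J)$ is concave, and hence continuous, for $J>0$. It satisfies $e(J)\le\mathcal E(w^0)=2J$.

We call a profile *monotone* if it takes values in $[0,1]$, with species 1 nondecreasing and species 2 nonincreasing in $x$. We write $u\preceq v$ if $u_{x1}\le v_{x1}$ and $u_{x2}\ge v_{x2}$ for all $x$.

### B.1. Walls of minimal energy

**Compactness.** Let $J_k\to J>0$, and let $u^k$ be monotone profiles whose energies at $J_k$ tend to $e(J)$. Assume that $u^k_{-1,1}\le1-a$ and $u^k_{0,1}\ge a$ for some $a>0$. A translation always achieves this with $a=1/2$. We claim that a subsequence converges in $w^0+\ell^2$ to a minimizer.

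A subsequence converges pointwise to a monotone profile $u$ of finite energy. Its limits at $\pm\infty$ are zeros of $W$, and the assumption forces them to be those of $w^0$. Near these zeros $W$ is bounded below by a positive multiple of $|u_x-w^0_x|^2$, so $u\in w^0+\ell^2$. By Fatou's lemma $u$ is a minimizer. The energy of $u^k$ outside a large window is therefore uniformly small for large $k$. By monotonicity, $u^k$ is also uniformly close to $w^0$ there. The same lower bound on $W$ then gives convergence in $\ell^2$.

**Existence.** Profiles that differ from $w^0$ on finitely many sites are dense. Replacing $u_i$ by $\min(|u_i|,1)$ does not raise their energy. Neither does sorting species 1 into increasing and species 2 into decreasing order. Indeed, the cross term $\sum_xu_{x1}^2u_{x2}^2$ does not increase, by the rearrangement inequality. The gradient term does not increase either, because every gap between consecutive sorted values is crossed by at least one step of the original profile. There is thus a monotone minimizing sequence, and compactness gives a minimizer.

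**Positivity.** If $w$ is a minimizer, so is $|w|$. A zero of $|w|$ would spread through $F=0$ to the whole species, which is impossible. A sign change would make the energy of $|w|$ strictly lower. Hence $w>0$. If some amplitude were at least $1$, its species would attain a maximum at least $1$, where $F_i>0$. So $0<w_i<1$.

**Ordering.** For two minimizers $u$ and $v$, let $u\vee v$ take the larger amplitude of species 1 and the smaller of species 2 at each site. Let $u\wedge v$ do the opposite. Term by term,

$$
\mathcal E(u\vee v)+\mathcal E(u\wedge v)\le\mathcal E(u)+\mathcal E(v),
$$

so $u\vee v$ is also a minimizer. If two ordered positive solutions agree at a mode $i$, subtracting their equations $F_i=0$ shows that they agree at $i\pm$ and $\bar\imath$, and hence everywhere. Applying this to $u$ and $u\vee v$ shows that distinct minimizers are strictly ordered in every mode. Comparison with a translate shows that each minimizer is strictly monotone. In particular, a minimizer is determined by its amplitude at the mode $o=(0,1)$.

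### B.2. Absence of sliding walls

At a minimizer $w$ the operator $\mathfrak M(w)$ is nonnegative. Its essential spectrum lies above $\min(2,\gamma-1)>0$, as is seen from its limits at infinity.

Let $\mathfrak M'$ be this operator with the row and column $o$ removed. We claim that $\mathfrak M'$ is bounded below by a positive constant. Otherwise there is a nonzero $\psi$ with $\psi_o=0$ and $\langle\psi,\mathfrak M\psi\rangle=0$. Since the off-diagonal elements are nonpositive, $|\psi|$ has the same property, and so $\mathfrak M|\psi|=0$. The zero at $o$ then spreads to all modes, a contradiction.

The analytic implicit function theorem now applies. Near $w$ and the given hopping amplitude, the solutions of $F_i=0$ for all $i\ne o$ form a unique analytic family $w(s,J)$ with $w_o(s,J)=s$. Define

$$
\Phi(s,J)=F_o\big(w(s,J)\big)=\tfrac12\,\partial_s\,\mathcal E\big(w(s,J)\big).
\tag{B.1}
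$$

For a minimizer $w(s_0,J)$ in this family there are two possibilities. If $\Phi(\cdot,J)\equiv0$, all nearby members are minimizers, and we say that the wall *slides*. Otherwise the minimizer is isolated, and $\Phi(s,J)$ has the sign of $s-s_0$ for $s\neq s_0$ near $s_0$.

Let $\mathcal J$ be the set of $J$ at which some minimizer slides. For $J\in\mathcal J$, the values of $w_o$ taken by sliding minimizers form a nonempty open subset of $(0,1)$. This subset is also closed in $(0,1)$, by compactness and because a limit of non-isolated minimizers is non-isolated. It is therefore all of $(0,1)$.

In particular there is then a minimizer with $w_o=1/2$, so that

$$
2J\ge e(J)\ge\min_{u_2}W(1/2,u_2)>0 .
$$

Thus $\mathcal J$ contains no sufficiently small $J$.

Suppose that $J_k\in\mathcal J$ tend to $J_*>0$ with $J_k\ne J_*$. Let $w$ be any minimizer at $J_*$. The sliding minimizers at $J_k$ with the same value of $w_o$ converge to $w$, by compactness and uniqueness. They eventually belong to the family of $w$, so $\Phi(\cdot,J_k)\equiv0$ for all large $k$. By analyticity, $\Phi$ vanishes identically in both variables on this family.

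Now take any sequence $J_k'\to J_*$. Suitably translated minimizers at $J'_k$ have a subsequence converging to a minimizer at $J_*$. They eventually belong to its family, and hence they slide. It follows that a whole neighbourhood of $J_*$ lies in $\mathcal J$.

The set of accumulation points of $\mathcal J$ is therefore both open and closed in $(0,\infty)$. It contains no small $J$, so it is empty. This proves that $\mathcal J$ has finitely many points in any bounded interval.

### B.3. Construction of the cell

Fix $J\notin\mathcal J$ and a minimizer $w$. We translate it so that $w_{x1}-w_{x2}$ is negative for $x<0$ and nonnegative for $x\ge0$. Write $w(s)=w(s,J)$ and $s_0=w_o$.

For $s$ near $s_0$ the profile $w(s)$ is nonnegative. This follows by continuity in a finite window, and for the majority species outside it. Outside the window the minority amplitude tends to zero and satisfies

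$$
(V_x+2J)u_x=J(u_{x+1}+u_{x-1}),\qquad V_x>0,
$$

so it cannot have a negative minimum.

The operator $\mathfrak M'(w(s))$ thus has nonpositive off-diagonal elements, and it remains positive definite for $s$ near $s_0$. The argument leading to Eq. (7) applies to it and shows that its inverse has nonnegative elements. Differentiate $F_i(w(s))=0$ for $i\ne o$ and change the sign of the species-2 components. The resulting vector solves $\mathfrak M'\psi=-\mathfrak M_{\cdot\,o}\ge0$, so $\psi\ge0$. Hence $w(s)$ increases with $s$ in the order $\preceq$.

Choose $s_-<s_0<s_+$ close to $s_0$, and put $w^\pm=w(s_\pm)$. Then $w^-\preceq w^+$ and $\pm F_o(w^\pm)>0$, while $F_i(w^\pm)=0$ for $i\ne o$. Let $\varphi^\pm$ be the vectors (7) for $\mathfrak M'(w^\pm)$, extended by $\varphi_o^\pm=0$. We take the ranges

$$
\begin{aligned}
\text{species 1:}&\quad l=\max(w^--\epsilon\varphi^-,0),\qquad h=w^++\epsilon\varphi^+,\\
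\text{species 2:}&\quad l=\max(w^+-\epsilon\varphi^+,0),\qquad h=w^-+\epsilon\varphi^- .
\end{aligned}
\tag{B.2}
$$

The expansion (8) about $w^+$ controls the upper faces of species 1 and the lower faces of species 2. The expansion about $w^-$ controls the remaining faces. For $i\ne o$ the required sign holds with margin $\epsilon-O(\epsilon^2)$. For $i=o$ it holds with margin $|F_o(w^\pm)|-O(\epsilon)$. The widths of the ranges are bounded below by $\min(\epsilon/K,\,s_+-s_-)$. For small $\epsilon$, Eq. (5) is therefore satisfied on the infinite lattice with some margin $2\kappa>0$.

By strict monotonicity, $|w_{x1}-w_{x2}|$ is bounded away from zero for $x\ne0$. If $s_+-s_-$ and $\epsilon$ are small, the ranges fix the majority species at all these sites.

Dominated convergence in the series (7) shows that, far from the wall, $\varphi^\pm$ tends to $1/2$ for the majority species and to $1/(\gamma-1)$ for the minority species. The ranges tend to

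$$
[1-\epsilon/2,\ 1+\epsilon/2]\qquad\text{and}\qquad[0,\ \epsilon/(\gamma-1)],
$$

respectively. These limits are the same for the wall and for its mirror image.

Given a pattern on the ring, we place a translated or reflected copy of the ranges (B.2) at each wall, and assign to every site the ranges of the nearest wall. Equation (5) at a site involves only that site and its two neighbours, so it can be affected only where two copies meet. There the neighbouring ranges differ from those of a single copy by an amount $\epsilon'$ that tends to zero as the shortest domain length $\ell_0$ grows. This changes $F_i$ by at most $2J\epsilon'$, which is less than $\kappa$ for large $\ell_0$. The assembled box is then a $\kappa$-cell, which completes the proof of Result 3.

## References

[1] Hall D S, Matthews M R, Ensher J R, Wieman C E and Cornell E A 1998 *Phys. Rev. Lett.* **81** 1539

[2] Papp S B, Pino J M and Wieman C E 2008 *Phys. Rev. Lett.* **101** 040402

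[3] Miesner H-J *et al* 1999 *Phys. Rev. Lett.* **82** 2228

[4] Shrestha U and Ruostekoski J 2012 Fragmentation, domain formation and atom number fluctuations of a two-species Bose-Einstein condensate in an optical lattice, arXiv:1204.5674

[5] Roscilde T and Cirac J I 2007 *Phys. Rev. Lett.* **98** 190402

[6] Buonsante P, Giampaolo S M, Illuminati F, Penna V and Vezzani A 2008 *Phys. Rev. Lett.* **100** 240402

[7] Kevrekidis P G, Malomed B A, Frantzeskakis D J and Bishop A R 2003 *Phys. Rev.* E **67** 036614

[8] Alama S, Bronsard L, Contreras A and Pelinovsky D E 2015 *Arch. Ration. Mech. Anal.* **215** 579

[9] Keener J P 1987 *SIAM J. Appl. Math.* **47** 556; MacKay R S and Sepulchre J-A 1995 *Physica* D **82** 243

[10] Yin C, Surace F M and Lucas A 2024 Theory of metastable states in many-body quantum systems, arXiv:2408.05261

[11] Yin C and Lucas A 2026 Robust symmetry breaking in gapless quantum magnets, arXiv:2603.13212

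[12] Penrose O and Lebowitz J L 1971 *J. Stat. Phys.* **3** 211

[13] Lieb E H 1973 *Commun. Math. Phys.* **31** 327

[14] Agmon S 1982 *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton: Princeton University Press)

[15] Lieb E H and Robinson D W 1972 *Commun. Math. Phys.* **28** 251

[16] Kuwahara T, Vu T V and Saito K 2024 *Nat. Commun.* **15** 2520

[17] Faupin J, Lemm M and Sigal I M 2021 On Lieb-Robinson bounds for the Bose-Hubbard model, arXiv:2109.04103; Lemm M and Rubiliani C 2026 Lieb-Robinson bounds for Bose-Hubbard Hamiltonians: a review with a simplified proof, arXiv:2603.26209

[18] Aubry S and Le Daeron P Y 1983 *Physica* D **8** 381

[19] Araki H and Lieb E H 1970 *Commun. Math. Phys.* **18** 160
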